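\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{localthm}{Theorem \ref{thm:local}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\renewcommand{\O}{\mathcal O}
\renewcommand{\AA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{int}
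\DeclareMathOperator{\Span}{span}

\begin{document}
\title{A Valuative Characterization of Toric Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize toric stacks among all Artin stacks with a dense torus, over an algebraically closed field of any characteristic. The conditions are normality and a valuative criterion on arcs. Nothing is assumed about stabilizers or local presentations, and the diagonal is not assumed to be affine or separated. This corrects and extends the main theorem of Geraschenko and Satriano's \emph{Toric Stacks II}. We also determine the range of their characterization. It holds for smooth stacks in every characteristic, and it fails for every toric singularity. Allowing finite index sublattices on the cones repairs it exactly for the simplicial singularities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

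A \emph{toric stack} \cite{GS1} is a quotient $[X/G]$, where $X$ is a normal separated toric variety and $G$ is a subgroup of its torus $T_X$. The torus $T=T_X/G$ acts on it, with a dense open substack equivariantly isomorphic to $T$. We say that a stack with such an action \emph{has dense torus $T$}. This paper determines which stacks with a dense torus are toric.

In characteristic $0$, Geraschenko and Satriano \cite[Theorem 6.1]{GS2} proposed the following answer: $\X$ should be normal, with affine diagonal and linearly reductive stabilizers, and $[\X/T]$ should be of global type. Alper, Hall, and Rydh \cite{AHR} showed that the last condition follows from the others. The answer is correct for smooth stacks \cite[Theorem 5.2]{GS2}. Gillam and Molcho \cite{GM} found singular Deligne--Mumford counterexamples, and determined which of their separated toric Deligne--Mumford stacks are toric in the above sense. The erratum \cite{GSE} enlarges the class of toric stacks by letting each cone of a fan carry a finite index sublattice. We call the resulting stacks \emph{generalized toric} (Definition \ref{def:generalized}). We will see that the four conditions do not imply this weaker conclusion either, even for schemes.

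Our characterization uses arcs. An \emph{arc} is a morphism $\gamma\colon\spec k[[t]]\to[\X/T]$ sending the generic point to $[T/T]$. Its contact orders with the $T$-invariant Cartier divisors of $\X$ form an element $\ord_\gamma$ of $L=\Hom(\Pic[\X/T],\ZZ)$.

\begin{mainthm}
Let $\X$ be a quasi-separated Artin stack of finite type over an algebraically closed field $k$ of any characteristic, with dense torus $T$. Then $\X$ is a toric stack if and only if
\begin{enumerate}
\item $\X$ is normal,
\item whenever $\ord_\gamma=\ord_{\gamma'}$, there is exactly one isomorphism $\gamma\cong\gamma'$, and
\item the set of all $\ord_\gamma$ is saturated: if it contains $n\ell$ with $\ell\in L$ and $n\ge1$, then it contains $\ell$.
\end{enumerate}
Conditions $(1)$ and $(2)$ alone characterize the generalized toric stacks.
\end{mainthm}

For a separated scheme, an arc is already determined by the orders of the characters of $T$. So (2) takes the place of separatedness in the classical characterization of toric varieties.

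Most of the work goes into a local statement. We call a group scheme $G$ \emph{reductive} if $G^0_\red$ is a reductive affine group. This includes all linearly reductive group schemes and all finite ones.

\begin{localthm}
Suppose $\X$ as above is normal and has separated diagonal. The following are equivalent:
\begin{enumerate}
\item[(a)] the stabilizers of $\X$ are reductive;
\item[(b)] no stabilizer of $\X$ contains $\GG_a$;
\item[(c)] every arc satisfies $\gamma(at)\cong\gamma(t)$ for all $a\in k^*$;
\item[(d)] for each $n$, only finitely many isomorphism classes of arcs meet the boundary to order $n$;
\item[(e)] $[\X/T]$ has a representable \'etale cover by quotients of affine toric varieties by their tori.
\end{enumerate}
In this case the stabilizers of $\X$ are diagonalizable. If moreover $\X$ has affine diagonal, the cover in \textup{(e)} can be taken to be a Zariski cover.
\end{localthm}

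In characteristic $0$ and for affine diagonal, (a)$\Rightarrow$(e) is \cite[Theorem 4.5]{GS2} combined with \cite{AHR}.

The local theorem lets us find the exact range of the original characterization. In every characteristic, a stack with dense torus, affine diagonal, and reductive stabilizers is toric if it is smooth, and generalized toric if it is normal and $\QQ$-factorial (Theorem \ref{thm:smooth}). Both statements are optimal. The first fails once any single toric singularity is allowed, and the second fails once any single non-simplicial one is allowed (Theorem \ref{thm:counter}). Finally, Theorem \ref{thm:gerbe} treats nontrivial generic stabilizers. It extends the quotient presentations of \cite[Theorem 1.3]{Iw} and \cite[Theorem 7.24]{FMN} to Artin stacks in any characteristic.

\begin{remark}
Throughout, $k$ is algebraically closed. Stacks and algebraic spaces are quasi-separated and of finite type over $k$, points are $k$-points unless called generic, and subgroups are subgroup schemes. We write $G_x$ for the stabilizer of a point $x$.
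\end{remark}

\subsection*{Logical Dependence of Sections}
Section \ref{sec:construction} introduces arcs and passes from local to global presentations. Section \ref{sec:technical} prepares for the local theorem, which is proved in Section \ref{sec:local}. Sections \ref{sec:smooth} and \ref{sec:main} use Sections \ref{sec:construction} and \ref{sec:local} and are independent of each other. Section \ref{sec:gerbe} uses both.

\section{Arcs and the Local Construction of Toric Stacks}\label{sec:construction}

The aim of this section is Theorem \ref{thm:gluing}, which decides when a Zariski locally toric stack is toric.

\subsection{Arcs on Artin Cones}

\begin{definition}
Let $\A$ be a stack with a dense open substack $\eta\cong\spec k$. Its \emph{boundary} is the reduced complement of $\eta$. An \emph{arc} is a $k$-morphism $\gamma\colon\spec k[[t]]\to\A$ sending the generic point to $\eta$. Its \emph{center} is $\gamma(0)$. For $a\in k^*$, let $\gamma^a$ be the arc $\gamma(at)$. We call $\gamma$ \emph{homogeneous} if $\gamma\cong\gamma^a$ for all $a$.

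A line bundle on $\A$ has a generator over $\eta$, unique up to a scalar. Taking its order along $\gamma$ defines an element $\ord_\gamma$ of $L=\Hom(\Pic\A,\ZZ)$.
\end{definition}

If $\A$ is normal, then $\Pic\A$ is the group of Cartier divisors supported on the boundary, so $L$ is a lattice.

Let $\sigma$ be a pointed full-dimensional cone in a lattice $N$, and let $X_\sigma$ be the associated affine toric variety, with torus $T_N$. The stack $\A_\sigma=[X_\sigma/T_N]$ is called an \emph{Artin cone}. We recall some standard facts (see \cite[\S6]{CCUW}). The points of $\A_\sigma$ correspond to the faces of $\sigma$, and they all specialize to one closed point $o$. The point given by a face $\tau$ has smallest open neighborhood $\A_\tau$, formed with the lattice $N\cap\Span\tau$. Its stabilizer is the torus of that lattice. We have $\Pic\A_\sigma=N^*$, and isomorphisms of Artin cones correspond to isomorphisms of cones with lattices.

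Every $T_N$-torsor over $k[[t]]$ is trivial, and $T_N(k((t)))/T_N(k[[t]])=N$. So every arc of $\A_\sigma$ is uniquely isomorphic to
\[
\gamma_\lambda\colon t\mapsto\lambda(t)\in X_\sigma
\]
for a unique $\lambda\in\sigma\cap N$ (compare \cite{Is}). Its center is $o$ if and only if $\lambda$ lies in the interior $\Int\sigma$. It is homogeneous, and the isomorphism $\gamma_\lambda\to\gamma_\lambda^a$ is given by $\lambda(a)\in T_N$. Finally, $\ord_{\gamma_\lambda}=\lambda$.

\subsection{From Artin Cones to Fans}

\begin{definition}[cf.\ \cite{Ty,GM,GSE}]\label{def:generalized}
Let $\Sigma$ be a fan in a lattice $L'$. Suppose we are given finite index sublattices $N_\sigma\subseteq L'\cap\Span\sigma$ for $\sigma\in\Sigma$, with $N_\tau=N_\sigma\cap\Span\tau$ whenever $\tau$ is a face of $\sigma$. Form $X_\sigma$ with the lattice $N_\sigma$. The stacks $[(X_\sigma\times T_{L'})/T_{N_\sigma}]$ glue to a stack $X_{\Sigma,N_\bullet}$ with dense torus $T_{L'}$. A \emph{generalized toric stack} is a quotient $[X_{\Sigma,N_\bullet}/G]$ with $G\subseteq T_{L'}$.
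\end{definition}

If all the $N_\sigma$ are saturated, then $X_{\Sigma,N_\bullet}$ is the toric variety of $\Sigma$ and we obtain a toric stack. In general, $[X_{\Sigma,N_\bullet}/T_{L'}]$ is the union of the $\A_\sigma$, glued along common faces.

The lattice $L$ in the next theorem is the colimit lattice of \cite[\S2]{GS2}, which also underlies the unfolding construction of \cite{GM}.

\begin{theorem}\label{thm:gluing}
Suppose $\X$ has dense torus $T$, and $\A=[\X/T]$ has an open cover by Artin cones. Then $\X$ is generalized toric if and only if $\ord$ is injective on isomorphism classes of arcs. It is toric if and only if, in addition, the image of $\ord$ is saturated.
\end{theorem}

\begin{proof}
Each of the finitely many points $x$ of $\A$ has a smallest open neighborhood $\A_x$, which is the Artin cone of a cone $\sigma_x$ in a lattice $N_x$. The arcs centered at $x$ correspond to $\Int\sigma_x\cap N_x$. Restriction of line bundles gives linear maps $\iota_x\colon N_x\to L$. They are compatible with faces, and $\ord_{\gamma_\lambda}=\iota_x(\lambda)$.

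Suppose $\X=[X_{\Sigma,N_\bullet}/G]$, so that $\A=[X_{\Sigma,N_\bullet}/T_{L'}]$. The arcs correspond to the elements of $\bigcup(\sigma\cap N_\sigma)\subseteq L'$. Characters of $T_{L'}$ give line bundles on $\A$, hence a map $\pi\colon L\to L'$ with $\pi(\ord_{\gamma_\lambda})=\lambda$. So $\ord$ is injective. If the $N_\sigma$ are saturated and $\ord_{\gamma_\lambda}=n\ell$, then $\lambda/n=\pi(\ell)$ defines an arc in the same cone, whose order is $\ell$.

Conversely, suppose $\ord$ is injective. Every element of $N_x$ is a difference of two elements of $\Int\sigma_x\cap N_x$, so $\iota_x$ is injective. The set $\Sigma$ of cones $\iota_x(\sigma_x)$ is closed under taking faces. Their relative interiors are pairwise disjoint, since a multiple of a common rational point would be the order of two arcs with different centers. So the intersection of two of these cones is a union of common faces. Being convex, it is a single common face. Thus $\Sigma$ is a fan, with sublattices $\iota_x(N_x)$.

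Now $\A$ and $[X_{\Sigma,N_\bullet}/T_L]$ are glued from the same Artin cones along the same faces, and the gluing maps have no automorphisms. So the two stacks are isomorphic. Under this isomorphism, an element of $\Pic\A=L^*$ is the line bundle attached to the same character of $T_L$, because the two divisors agree on every $\A_x$. The $T$-torsor $\X\to\A$ is therefore induced by a homomorphism $T_L\to T$. That is,
\[
\X\cong[(X_{\Sigma,N_\bullet}\times T)/T_L],
\]
which is generalized toric.

Suppose also that the image of $\ord$ is saturated. Let $\ell\in L$ lie in the relative interior of $\iota_x(\sigma_x)$. A multiple of $\ell$ is the order of an arc, hence so is $\ell$. The center of that arc must be $x$, so $\ell\in\iota_x(N_x)$. Such elements $\ell$ generate $L\cap\Span\iota_x(\sigma_x)$. So all the sublattices are saturated, and $\X$ is toric.
\end{proof}

\section{Preliminary Technical Results}\label{sec:technical}

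In this section we study the stabilizers of a stack $\A$ with a dense open substack $\eta\cong\spec k$. Given $Y\to\A$, we write $Y^\circ$ for the preimage of $\eta$ and $Y_x$ for the preimage of the residual gerbe $BG_x$.

\subsection{Some Facts About Stacks with a Dense Point}

\begin{lemma}[{cf.\ \cite[Lemmas 3.3 and 3.6]{GS2}}]\label{lem:quotient}
Let a torus $T$ act on $\X$. Each of the following properties passes from $\X$ to $[\X/T]$: normality, smoothness, separated diagonal, affine diagonal, reductive stabilizers. A stabilizer of $[\X/T]$ contains $\GG_a$ if and only if the stabilizer of a point of $\X$ above it does.
\end{lemma}

\begin{proof}
The map $\X\to[\X/T]$ is a smooth cover. The diagonal of $[\X/T]$ pulls back to $T\times\X\to\X\times\X$. This is the graph of the action, which is a base change of $\Delta_\X$, followed by an affine projection. Lastly, the stabilizer of a point of $\X$ over $x$ is the kernel of a homomorphism $G_x\to T$, so it contains every unipotent subgroup of $G_x$.
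\end{proof}

\begin{lemma}\label{lem:diagonal}
The diagonal of $\A$ is separated if and only if no arc has a nontrivial automorphism.
\end{lemma}

\begin{proof}
An automorphism of an arc is generically trivial, which gives one direction. For the other, take a smooth cover $U\to\A$ and an \'etale cover $V\to R=U\times_\A U$, with $U$ and $V$ affine. We must show that the finite type monomorphism $W=V\times_RV\to V\times V$ is a closed immersion. By Zariski's Main Theorem, $W$ is a dense open subscheme of a finite $(V\times V)$-scheme $\overline W$. It is enough to show that $W=\overline W$.

If not, there is a map $w\colon\spec k[[t]]\to\overline W$ with generic point in $W^\circ$ and closed point outside $W$. It gives two $k[[t]]$-points of $R$ which agree generically, and so have the same image in $U\times U$. They are two isomorphisms between the same pair of arcs, so they are equal. Hence the image of $w$ in $V\times V$ lifts to $W$. The lift agrees with $w$ generically, so it equals $w$, a contradiction.
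\end{proof}

\emph{For the rest of this section, $\A$ is normal and has separated diagonal.} A \emph{chart} is a smooth map $U\to\A$ from an integral affine scheme.

\begin{remark}\label{rmk:rigid}
Let a group scheme $K$ act by automorphisms on an object $Y\to\A$, where $Y$ is a variety. If the action is trivial over a dense open $Y'\subseteq Y$, then it is trivial. Indeed, $K\times Y'$ is schematically dense in $K\times Y$, and the automorphism space is separated.
\end{remark}

We will use the following construction several times. Let $C$ be a smooth connected affine curve with a point $c$ and a function $t$ whose divisor is $c$. Let $C\to\A$ send $c$ to $x$ and $C\smallsetminus c$ to $\eta$. Such a curve exists for every $x$, as one sees in a chart. For $x\ne\eta$ and a chart $U$ whose image contains $x$, put
\[
Q=C\times_\A U .
\]
This is a separated algebraic space, smooth over $C$. It has the dense open subspace $Q^\circ=C^\circ\times U^\circ$, and its fiber $Q_c$ is a $G_x$-torsor over $U_x$.

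The next lemma is an analogue of the classical fact that a group acting faithfully on a variety with a fixed point is affine.

\begin{lemma}\label{lem:affine}
Every stabilizer of $\A$ is affine.
\end{lemma}

\begin{proof}
Let $x\neq\eta$. By \cite[III.3.8.2]{DG}, there is a smooth connected normal subgroup $H\subseteq G_x$ with $\O(H)=k$ and $G_x/H$ affine. We show that $H=1$.

Let $E_1,\dots,E_m$ be the components of $Q_c$. As $Q$ is separated, their generic points lie in its schematic locus \cite[Tag 0ADD]{SP}, and they define distinct valuations $v_i$ on the fraction field of $A=\O(C\times U)$. For each $i\ne j$, choose a nonzero element of $A$ on which $v_i$ and $v_j$ differ. For a general monomial $f$ in these elements, the $v_i(f)$ are pairwise distinct. Say $v_1(f)$ is the smallest.

A nonzero rational function on $E_1$ is the restriction of some $g/h$, with $g,h\in A$ and $v_1(g)=v_1(h)$. After multiplying $g$ and $h$ by a large power of $f$, we may assume that $v_i(g),v_i(h)\ge n:=v_1(g)$ for all $i$. Then $g/t^n$ and $h/t^n$ are regular on $Q$ and nonzero on $E_1$. Since $\O(H)=k$, they are constant on the $H$-orbits in $Q_c$. So $H(k)$ fixes every rational function on $E_1$. But it acts freely on $E_1$, so $H=1$.
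\end{proof}

\subsection{Homogeneous Arcs and Logarithmic Forms}

For a chart $U$, the sheaf $\Omega_{U/\A}$ is a vector bundle. It restricts to $\Omega_{U^\circ}$ on $U^\circ$, so its sections are rational $1$-forms on $U$. Its pullback along $q\colon Q\to U$ is $\Omega_{Q/C}$.

\begin{lemma}\label{lem:log}
Suppose every arc of $\A$ is homogeneous. Let $U$ be a chart and $\omega\in\Gamma(U,\Omega_{U/\A})$. Let $g\colon Y\to U$ be a map from a smooth curve or surface, and let $D\subseteq Y$ be a simple normal crossings divisor with $g(Y\smallsetminus D)\subseteq U^\circ$. Then $g^*\omega$ is a section of $\Omega_Y(\log D)$.
\end{lemma}

\begin{proof}
First let $Y=C$ be a curve. We may assume that $D=c$, that $g(c)\notin U^\circ$, and that $C$ is as above with $t\colon C\to\AA^1$ \'etale. Let $\gamma$ be the arc given by $\widehat\O_{C,c}=k[[t]]$. Consider the smooth surface
\[
F=\{(c_1,c_2,a)\in C\times C\times\GG_m\mid t(c_2)=a\,t(c_1)\},
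\]
which has \'etale coordinates $t(c_1)$ and $a$. It contains the curve $E=\{(c,c)\}\times\GG_m$. Define $\psi\colon F\smallsetminus E\to Q^\circ$ by $\psi(c_1,c_2,a)=(c_1,g(c_2))$.

An isomorphism $\gamma\cong\gamma^a$ extends $\psi$ along the formal curve through $(c,c,a)$ on which $a$ is constant. So the closure $F'\subseteq F\times Q$ of the graph of $\psi$ surjects onto $F$. The map $F'\to F$ is separated and birational, and it is quasi-finite away from finitely many points of $E$. By Zariski's Main Theorem it is an isomorphism away from those points. Hence $\psi$ extends to a $C$-morphism into $Q$ near the generic point of $E$, and $\psi^*q^*\omega$ is a regular section of $\Omega_{F/C}=\O_F\,da$ there. If $g^*\omega=\varphi\,dt$, this section is $(t\varphi)(c_2)\,da/a$. So $t\varphi$ is regular at $c$, as required.

Now let $Y$ be a surface. Since $\Omega_Y(\log D)$ is locally free, we may work at a general point of a component $D_0$ of $D$. Choose \'etale coordinates $w,y$ centered there, with $D_0=\{w=0\}$. If the claim fails, then
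\[
g^*\omega=w^{-n}\Bigl(\alpha\frac{dw}{w}+\beta\,dy\Bigr)
\]
with $n\ge1$ and with $\alpha,\beta$ regular and not both zero on $D_0$. If $\alpha|_{D_0}\ne0$, the restriction to the curve $y=0$ has a pole of order $n+1$. Otherwise $\alpha=w\alpha'$, and the restriction to the curve $w=y^2$ is $y^{-2n}(2y\alpha'+\beta)\,dy$, which has a pole of order $2n$. Both contradict the case of curves.
\end{proof}

\begin{proposition}\label{prop:homogeneous}
If every arc of $\A$ is homogeneous, then no stabilizer contains $\GG_a$.
\end{proposition}

\begin{proof}
Suppose $\GG_a\subseteq G_x$, and form $Q$ as above. Choose an affine open $W\subseteq Q$ meeting $Q_c$, and a $\GG_a$-orbit $\Lambda\cong\AA^1$ in $Q_c$ meeting $W$. Then $\Lambda$ is closed in $Q_c$, and $q(\Lambda)$ is a single point $u\in U$. The map $q^*\Omega_{U/\A}|_\Lambda\to\Omega_\Lambda$ is surjective, so some $\omega\in\Gamma(U,\Omega_{U/\A})$ induces a nonzero regular form $\omega_\Lambda$ on $\AA^1$. Such a form has a pole of order at least $2$ at infinity. We show that $\omega_\Lambda$ has at most a simple pole there.

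Lifting local equations of $\Lambda\subseteq Q_c$ gives an irreducible affine surface $Y_0\subseteq W$, smooth over $C$, whose fiber over $c$ is a dense open subset of $\Lambda$. By resolution of surfaces, $Y_0$ has a smooth projective compactification $\overline Y$ with two properties: $q$ extends to a map from $\overline Y$ to a projective closure of $U$, and $D=\overline\Lambda\cup(\overline Y\smallsetminus Y_0)$ has simple normal crossings. Here $\overline\Lambda\cong\mathbb P^1$ is the closure of $\Lambda\cap Y_0$. It maps to $u$, so a neighborhood of it maps to $U$, and Lemma \ref{lem:log} applies there.

The point $\infty\in\overline\Lambda$ is not in $Y_0$, so it lies on exactly one further component $\{w=0\}$ of $D$. The function $t$ is a unit off $D$ and has order one along $\overline\Lambda$. Hence $dw/w$ and $dt/t$ form a basis of $\Omega_{\overline Y}(\log D)$ at $\infty$. So $q^*\omega=\alpha\,dw/w+\beta\,dt/t$ with $\alpha,\beta$ regular at $\infty$. Passing to $\Omega_{Y_0/C}$ and restricting to $\Lambda$ gives $\omega_\Lambda=\alpha\,dw/w$, which has at most a simple pole.
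\end{proof}

\subsection{A Torus Slice Argument}

The stabilizers of $\A$ may a priori be non-reduced or wild, so we cannot take an \'etale slice. We take a slice for a subtorus instead. We use two results about a stack $\mathcal Y$ with affine stabilizers.
\begin{enumerate}
\item[(i)] \cite[Theorem 1.3(1)]{AHHR}. Let $\mathcal Y_0\subseteq\mathcal Y$ be a closed substack. Any smooth map $[V/S]\to\mathcal Y_0$, with $V$ affine and $S$ a torus, is the restriction of a smooth map $\mathcal W\to\mathcal Y$, where $\mathcal W$ is a quotient of an affine scheme by some $GL_n$.
\item[(ii)] \cite[Theorem 1.1]{AHR}. If $G_y$ is linearly reductive, there is a pointed \'etale map $([Z/G_y],z)\to(\mathcal Y,y)$ inducing the identity of $G_y$, with $Z$ affine and $z$ a fixed point.
\end{enumerate}

\begin{lemma}\label{lem:slice}
Let $x\in\A$ be a closed point and $S\subseteq G_x$ a torus. There are a chart $Z\to\A$ factoring through $[Z/S]$, for an action of $S$ on $Z$, and a fixed point $z$ over $x$ at which the map of stabilizers is $S\subseteq G_x$. Moreover, there is an $S$-stable closed subvariety $Y\subseteq Z$ through $z$ such that
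\begin{enumerate}
\item $z$ is an isolated point of $Y_x$,
\item $Y^\circ\ne\varnothing$ and $\dim Y=\dim G_x$, and
\item $S$ acts faithfully on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:affine} we may embed $G_x$ in $GL_n$. By Sumihiro's theorem, the base point of the smooth variety $GL_n/G_x$ has an $S$-stable affine open neighborhood $V$. The map $[V/S]\to BG_x$ is smooth, since its fiber is an open substack of $[GL_n/S]$. Extend it to a smooth map $\mathcal W\to\A$ by (i), and apply (ii) to $\mathcal W$ at the base point, whose stabilizer is $S$. This gives $(Z,z)$. As $Z$ is normal, we may assume it is integral.

Let $R=Z\times_\A Z$, with projections $p_1,p_2$, and let $e\in R$ be the identity of $z$. The $p_i$ are smooth of relative dimension $\dim Z$, and $p_2$ makes $P=p_1^{-1}(z)$ a $G_x$-torsor over $Z_x$. So $Z_x$ is smooth of dimension $m=\dim Z-\dim G_x$. Choose $S$-eigenfunctions $h_1,\dots,h_m$ on $Z$ which restrict to a regular system of parameters of $Z_x$ at $z$. Let $Y'\subseteq Z$ be their zero scheme. Then $z$ is isolated in $Y'_x$.

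The $p_2^*h_i$ form a regular sequence on $P$ at $e$. So $p_1\colon p_2^{-1}(Y')\to Z$ is flat at $e$, with fiber dimension $\dim G_x$ there. By flatness, $e$ has a generization over the generic point of $Z$. Hence some reduced irreducible component $Y$ of $Y'$ through $z$ meets $Z^\circ$. We have $\dim Y\ge\dim Z-m=\dim G_x$. On the other hand, $Z^\circ\times Y^\circ$ is dense in $p_2^{-1}(Y)$, so semicontinuity of fiber dimension gives $\dim Y\le\dim G_x$.

The kernel $K$ of the action of $S$ on $Y$ acts by automorphisms on the object $Y\to\A$, and it does so trivially over $Y^\circ$. By Remark \ref{rmk:rigid} it acts trivially at $z$. There it acts by the inclusion $K\subseteq G_x$, so $K=1$.
\end{proof}

\subsection{Reductive Stabilizers}

The following proposition plays the role of Serganova's highest weight argument \cite[Proposition 3.15]{GS2}, which requires a linear action in characteristic $0$. We replace highest weight vectors by elements of lowest degree in invariant ideals of a graded groupoid, a device familiar from Landweber's work on complex cobordism.

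Let $\GG_m$ act on a separated algebraic space $B$ with a chosen fixed point $b$. Let $B^+$ be the space of equivariant maps $\AA^1\to B$ sending $0$ to $b$. It is an affine scheme of finite type by \cite[Theorem 1.4.2]{Dr}, and evaluation at $1$ is a monomorphism $B^+\to B$. The monoid $\AA^1$ contracts $B^+$ to $b$. So $\O(B^+)$ is nonnegatively graded with $k$ in degree $0$, and every component of $B^+$ contains $b$. The construction commutes with fiber products. It takes smooth maps to smooth maps by the infinitesimal criterion, since the obstruction to choosing a lift equivariantly lies in $H^1(\GG_m,-)=0$.

\begin{proposition}\label{prop:reductive}
If every stabilizer of $\A$ is reductive, then no stabilizer contains $\GG_a$.
\end{proposition}

\begin{proof}
Otherwise, choose $x$ with $\GG_a\subseteq G_x$ and $\dim G_x$ minimal. Shrink $\A$ so that $x$ is closed. The reductive group $(G_x)^0_\red$ is not a torus, so it has a non-central subgroup $S\cong\GG_m$. Take $Z,z,Y,R,e,P$ as in Lemma \ref{lem:slice} and its proof. The group $S$ acts on the groupoid $R\rightrightarrows Z$, and its action on $G_x\subseteq R$ is conjugation. We form attractors with respect to $z$ and $e$.

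Since $S$ acts nontrivially on $Y$, the fiber of $Y\to Y/\!/S$ through $z$ has positive dimension. So $z$ lies in the closure of another orbit in $Y$. This orbit is not in $Z_x$, because $z$ is isolated in $Y_x$. After inverting $S\cong\GG_m$ if necessary, we conclude that $Z^+\ne Z_x^+$ as sets.

We have a smooth groupoid $R^+\rightrightarrows Z^+$ of relative dimension $\dim P^+$. We claim that
\begin{equation}\label{eq:dim}
\dim P^+>\dim Z_x^+.
\end{equation}
Put $G=(G_x)_\red$, and factor $P\to Z_x$ as $P\to P/G\to Z_x$. The first map is smooth with fiber $G$, so $\dim P^+=\dim(P/G)^++\dim G^+$. The second is finite and bijective, so $(P/G)^+\to Z_x^+$ is surjective by the valuative criterion. Finally, $G^+$ contains a root subgroup because $S$ is non-central. This proves \eqref{eq:dim}.

Let $W\subseteq Z^+$ be a homogeneous $R^+$-invariant closed subscheme strictly containing $Z_x^+$. Let $I\subseteq\O(W)$ be the ideal of $Z_x^+$, and let $\xi\in I$ be a nonzero homogeneous element of least degree $n>0$. On the restriction of $R^+$ to $W$, the sets $p_1^*I$ and $p_2^*I$ generate the same ideal. The degree $n$ part of this ideal is $p_1^*I_n$. So $p_2^*\xi=p_1^*\xi'$ for some $\xi'$, and restricting to the identity section gives $\xi'=\xi$. Thus $\xi$ is an invariant function, and its zero scheme is again homogeneous and invariant.

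Start with $W=Z^+$ and repeat this construction. After finitely many steps we reach $Z_x^+$. So at some step $W\ne Z_x^+$ as sets, while the zero set of $\xi$ is $Z_x^+$. Every component of $W$ contains $z$, so $\dim W\le\dim Z_x^++1$. Hence the invariant locus $\{\xi=1\}\subseteq W$ has dimension at most $\dim Z_x^+$. It is nonempty by homogeneity. By \eqref{eq:dim}, the stabilizer $K\subseteq R^+$ of a point $w$ of this locus has positive dimension.

Let $F_i\subseteq\O(K)$ be the image of $\O(R^+)_{\le i}$. Then $F_0=k$ and $\bigcup F_i=\O(K)$. Composition in $R^+$ is equivariant, so the comultiplication sends $F_i$ into $\sum_jF_j\otimes F_{i-j}$. This means that $K$ is unipotent \cite[\S8.3]{Wa}, so it contains $\GG_a$. Therefore $\GG_a\subseteq G_y$, where $y\in\A$ is the image of $w$. But $y\neq x$ specializes to $x$, so $\dim G_y<\dim G_x$. This contradicts the choice of $x$.
\end{proof}

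\section{The Local Structure Theorem}\label{sec:local}

We now produce toric neighborhoods. The first result involves only the stabilizer of the point in question.

\begin{proposition}\label{prop:chart}
Let $\A$ be a normal stack with separated diagonal and a dense open substack $\eta\cong\spec k$. Suppose $G_x$ does not contain $\GG_a$. Then $G_x$ is a torus, with cocharacter lattice $N$ say. There are a full-dimensional pointed cone $\sigma$ in $N$ and a representable \'etale map $f\colon\A_\sigma\to\A$ with $f^{-1}(x)=\{o\}$. The arcs $f\gamma_\lambda$, for $\lambda\in\Int\sigma\cap N$, are pairwise non-isomorphic.
\end{proposition}

\begin{proof}
We may assume that $x$ is closed. By Lemma \ref{lem:affine}, $S=(G_x)^0_\red$ is a torus. Let $N$ be its cocharacter lattice, and take $Y$ as in Lemma \ref{lem:slice}. The normalization of $Y$ is an affine variety of dimension $\dim S$ with a faithful action of $S$ and a fixed point. So it is $X_\sigma$ for a full-dimensional cone $\sigma$. We obtain $f\colon\A_\sigma\to\A$, which induces $S\subseteq G_x$ at $o$ and sends the open point to $\eta$. The point $o$ is isolated in $f^{-1}(x)$ and every point specializes to $o$. Hence $f^{-1}(x)=\{o\}$.

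\emph{The map $f$ is representable.} Let $O\subseteq X_\sigma$ be an orbit, and let $K\subseteq S$ be the kernel of $f$ on the stabilizer of the corresponding point. Then $K$ acts on the object $\overline O\to\A$, trivially over $O$. Since $\overline O$ contains the fixed point, Remark \ref{rmk:rigid} gives $K=1$. In particular, $f^{-1}(\eta)$ is just the open point.

\emph{Lifting arcs.} Isomorphisms between arcs of $\A$ are unique when they exist (Lemma \ref{lem:diagonal}). So a homogeneous arc $\delta$ determines a map $\lambda_\delta\colon k^*\to\Aut(\delta(0))$, whose value at $a$ is the restriction of $\delta\cong\delta^a$ to $t=0$. For the arc $\gamma_\lambda$ of $\A_\sigma$, this map is $\lambda$. A \emph{lift} of an arc $\delta$ is a pair $(\gamma,\phi)$, where $\gamma$ is an arc of $\A_\sigma$ and $\phi\colon f\gamma\cong\delta$. If $\delta$ has a lift, then it is homogeneous, and uniqueness of isomorphisms gives
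\begin{equation}\label{eq:cochar}
\lambda_\delta=\phi(0)\circ f(\lambda_\gamma)\circ\phi(0)^{-1}.
\end{equation}
For the same reason, two lifts $(\gamma,\phi)$ and $(\gamma',\phi')$ of $\delta$ are isomorphic as soon as $\gamma\cong\gamma'$.

\emph{The map $f$ is \'etale.} Let $U$ be a chart with a point $u$ over $x$, and let $V=\A_\sigma\times_\A U$. Then $V$ is a normal algebraic space, and $V^\circ\to U^\circ$ is an isomorphism. The fiber over $u$ has the same points as $G_x/S$, so it is finite. Let $v$ be one of them. The map of henselizations $V^h\to U^h$ at $v$ and $u$ is a finite dominant map of normal local schemes. Over $U^\circ$ it is \'etale, of degree $d$ say.

Choose a map $\spec k[[t]]\to U^h$ with closed point $u$ and generic point over $U^\circ$. After a finite extension of $k((t))$, it has $d$ distinct lifts to $V^h$. These give $d$ distinct maps $\spec k[[t]]\to V$, all sending $0$ to $v$. In other words, we get $d$ pairwise non-isomorphic lifts $(\gamma_i,\phi_i)$ of one arc $\delta$, which all agree at $t=0$. By \eqref{eq:cochar} the cocharacters $\lambda_{\gamma_i}$ coincide. So the $\gamma_i$ are isomorphic, and hence so are the lifts. Thus $d=1$, and $V^h\cong U^h$ by normality. This shows that $f$ is \'etale at $o$, and therefore everywhere.

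\emph{We have $G_x=S$.} As $f$ is \'etale, $G_x/S$ is \'etale, so it suffices to consider an element $g\in G_x(k)$. Let $\lambda\in\Int\sigma\cap N$. Since $k[[t]]$ is henselian, $f\gamma_\lambda$ has a lift $(\gamma,\phi)$ with $\gamma(0)=o$ and $\phi(0)=g$. By \eqref{eq:cochar}, $g^{-1}\lambda g=\lambda_\gamma\in\Int\sigma$. So the finite group $G_x/S$ preserves $\Int\sigma\cap N$. Summing over an orbit gives a fixed element $\lambda$. For this $\lambda$, the lift $(\gamma,\phi)$ is isomorphic to $(\gamma_\lambda,\mathrm{id})$. Restricting to $t=0$ gives $g\in S$.

The fiber of $f$ over $x$ is now a single point. So an arc centered at $x$ has only one lift, which gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:local}
Let $\X$ be a normal stack with separated diagonal and dense torus $T$, and put $\A=[\X/T]$. The following are equivalent:
\begin{enumerate}
\item[(a)] the stabilizers of $\X$ are reductive;
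\item[(b)] no stabilizer of $\X$ contains $\GG_a$;
\item[(c)] every arc of $\A$ is homogeneous;
\item[(d)] for each $n$, only finitely many isomorphism classes of arcs meet the boundary to order $n$;
\item[(e)] $\A$ has a representable \'etale cover by Artin cones.
\end{enumerate}
In this case the stabilizers of $\X$ are diagonalizable. If moreover $\X$ has affine diagonal, then $\A$ has an open cover by Artin cones, and the intersection of two of these is again an Artin cone.
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:quotient} to pass between $\X$ and $\A$. Proposition \ref{prop:reductive} gives (a)$\Rightarrow$(b), and Proposition \ref{prop:homogeneous} gives (c)$\Rightarrow$(b). If (b) holds, then Proposition \ref{prop:chart} gives (e). It also shows that the stabilizers of $\A$ are tori, so those of $\X$ are diagonalizable and (a) holds.

Assume (e). Finitely many Artin cones suffice, and every arc lifts to one of them with the same order of contact with the boundary. On $\A_\sigma$, this order for $\gamma_\lambda$ is the minimum of finitely many linear functions of $\lambda$, each positive on $\sigma\smallsetminus0$. This gives (d). If (d) holds, then $k^*$ permutes the finitely many classes of arcs of a given contact order. A divisible group acts trivially on a finite set, so (c) holds.

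Now suppose the diagonal is affine. Let $f\colon\A_\sigma\to\A$ be as in Proposition \ref{prop:chart}, and let $U$ be a chart. Then $\A_\sigma\times_\A U$ is the quotient of the affine scheme $X_\sigma\times_\A U$ by a free torus action, so it is affine. Thus $f$ is separated, \'etale, and birational, and so it is an open immersion. Taking $U=X_{\sigma'}$ for a second open Artin cone $\A_{\sigma'}$, we see that $\A_\sigma\cap\A_{\sigma'}$ comes from an invariant affine open subset of $X_{\sigma'}$. It is therefore the Artin cone of a face of $\sigma'$.
\end{proof}

\section{Main Theorem: Smooth and Simplicial Cases}\label{sec:smooth}

In this section we determine the singularities for which conditions on the diagonal and the stabilizers suffice.

\begin{theorem}\label{thm:smooth}
Let $\X$ be a normal stack with dense torus $T$, affine diagonal, and reductive stabilizers. If every $T$-invariant Weil divisor is $\QQ$-Cartier, then $\X$ is generalized toric. If $\X$ is smooth, then it is toric.
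\end{theorem}

\begin{proof}
By Theorem \ref{thm:local} we may apply Theorem \ref{thm:gluing}, whose notation we keep. The hypothesis on divisors makes the cones $\sigma_x$ simplicial, and it makes the boundary divisors a basis of $\Pic(\A)\otimes\QQ$. The map $\iota_x$ sends the primitive ray generators of $\sigma_x$ to distinct members of the dual basis, so it is injective.

Suppose two arcs with centers $x$ and $y$ have the same order. Then $\sigma_x$ and $\sigma_y$ have the same rays. The intersection $\A_x\cap\A_y$ corresponds to a face of each cone which contains all the rays, so $x=y$. As $\iota_x$ is injective, the arcs are isomorphic.

If $\X$ is smooth, then the boundary divisors are a basis of $\Pic\A$. The image of $\ord$ is then a union of sets $\mathbb N^I\subseteq\ZZ^n=L$, which is saturated.
\end{proof}

\subsection{Counterexamples}

\begin{theorem}\label{thm:counter}
Let $\sigma$ be any non-smooth pointed cone, full-dimensional in a lattice $N$. There is a stack $\X$ with a dense open point and affine diagonal, covered by finitely many open copies of $\A_\sigma$ and one copy of $[\AA^2/\GG_m^2]$, which is not toric. If $\sigma$ is not simplicial, then $\X$ is not even generalized toric.
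\end{theorem}

Such an $\X$ has dense torus $T=1$ and satisfies all four conditions of \cite[Theorem 6.1]{GS2}.

\begin{proof}
Let $v_1,\dots,v_r$ be the primitive ray generators of $\sigma$. We choose $v=\sum a_iv_i$ with $a_i\in\ZZ$ as follows, renumbering if necessary. If $\sigma$ is not simplicial, take $v=0$ with $a_1\ne0$. Otherwise the $v_i$ are dependent modulo some prime $p$, and we take $v\in pN$ with $p\nmid a_1$.

Take copies $\mathcal R_1,\dots,\mathcal R_r$ and $\mathcal C_1,\dots,\mathcal C_r$ of $\A_\sigma$, thought of as the rows and columns of a grid. Let $\B=[\AA^2/\GG_m^2]$. Each ray of one of these Artin cones defines an open substack $[\AA^1/\GG_m]$. Identify all the open points, and glue as follows:
\begin{itemize}
\item the ray $v_j$ of $\mathcal R_i$ to the ray $v_i$ of $\mathcal C_j$, for all $(i,j)\ne(1,1)$;
\item the two rays of $\B$ to the ray $v_1$ of $\mathcal R_1$ and the ray $v_1$ of $\mathcal C_1$.
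\end{itemize}
Each ray lies in exactly two of the pieces, so this defines a stack $\X$. Two pieces $\mathcal U,\mathcal V$ meet in a common face $\A_\tau$, and $\A_\tau\to\mathcal U\times\mathcal V$ is affine. So $\X$ has affine diagonal.

Let $\rho_i,\kappa_j\colon N\to L$ be the linear maps given by $\mathcal R_i$ and $\mathcal C_j$. Put $\ell=\rho_1(v_1)$ and $\ell'=\kappa_1(v_1)$. Since $\rho_i(v_j)=\kappa_j(v_i)$ for $(i,j)\ne(1,1)$, we have
\[
a_1^2(\ell-\ell')=\sum_ia_i\rho_i(v)-\sum_ja_j\kappa_j(v).
\]
In the non-simplicial case this gives $\ell=\ell'$. So two arcs with different centers have the same order, and $\X$ is not generalized toric by Theorem \ref{thm:gluing}.

In the simplicial case it gives $\ell\equiv\ell'$ modulo $pL$. So the order of the arc $\gamma_{(1,p-1)}$ of $\B$ is divisible by $p$. If $\X$ were toric, Theorem \ref{thm:gluing} would give an arc $\gamma$ with $\gamma(t^p)\cong\gamma_{(1,p-1)}$. Then $\gamma$ would be an arc of $\B$, and $(1,p-1)$ would be divisible by $p$, which it is not.
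\end{proof}

\begin{example}[A threefold which is not generalized toric]
Let $p_1,\dots,p_4\in\ZZ^2$ be the vertices of the unit square. Let $\sigma_i$ be the cone in $\ZZ^3$ spanned by the four vectors $(p_i+p_j,1)$. Take two copies $R_i$ and $C_i$ of each $X_{\sigma_i}$. Identify their tori, and for $(i,j)\ne(1,1)$ glue $R_i$ to $C_j$ along the affine open subset given by the ray through $(p_i+p_j,1)$.

The result is a normal non-separated \emph{scheme} $X$ with dense torus $T=\GG_m^3$ and affine diagonal. Its only singularities are eight ordinary double points. The stack $[X/T]$ is the grid in the above proof for the cone over a square, with $\B$ omitted. The non-simplicial case did not use $\B$, so $X$ is not generalized toric.
\end{example}

\section{Main Theorem: General Case}\label{sec:main}

By Theorem \ref{thm:counter}, a characterization which allows singularities needs a global condition. The condition of Theorem \ref{thm:gluing} turns out to imply the local structure as well.

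\begin{theorem}\label{thm:main}
Let $\X$ be a stack with dense torus $T$. Then $\X$ is a toric stack if and only if
\begin{enumerate}
\item $\X$ is normal,
\item for any two arcs of $[\X/T]$ with $\ord_\gamma=\ord_{\gamma'}$, there is exactly one isomorphism $\gamma\cong\gamma'$, and
\item the set of all $\ord_\gamma$ is saturated in $L$.
\end{enumerate}
It is generalized toric if and only if $(1)$ and $(2)$ hold.
\end{theorem}

\begin{proof}
Put $\A=[\X/T]$. If $\X$ is generalized toric, then $\A$ has an open cover by Artin cones. So $\X$ is normal and arcs have no nontrivial automorphisms. The rest of the necessity follows from Theorem \ref{thm:gluing}.

Assume (1) and (2). By Theorem \ref{thm:gluing}, it is enough to find an open cover of $\A$ by Artin cones. By Lemma \ref{lem:diagonal}, $\A$ has separated diagonal. Since $\ord_{\gamma^a}=\ord_\gamma$, every arc is homogeneous. So by Proposition \ref{prop:homogeneous}, every point has an \'etale neighborhood $f\colon\A_\sigma\to\A$ as in Proposition \ref{prop:chart}. We show that $f$ is an open immersion.

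Pullback of line bundles gives a linear map $\iota\colon N\to L$ with $\ord_{f\gamma_\lambda}=\iota(\lambda)$. By (2) and Proposition \ref{prop:chart}, it is injective on $\Int\sigma\cap N$, and hence on $N$. So the arcs $f\gamma_\lambda$ are pairwise non-isomorphic for all $\lambda\in\sigma\cap N$. It follows that any two lifts of an arc of $\A$ are isomorphic. Every point $y$ is the center of an arc, and since $f$ is \'etale, the lifts of that arc correspond to the points of the fiber of $f$ over $y$. So every fiber has at most one point, and $f$ is an open immersion.
\end{proof}

\section{Application: Nontrivial Generic Stabilizers}\label{sec:gerbe}

Let a torus $T$ act on $\X$, and put $\B=[\X/T]$. Let $H$ be a diagonalizable group. We say that $\X$ has \emph{dense stacky torus $T\times BH$} if $\B$ has a dense open substack $BH$, and the action of $H$ on the objects of $BH$ extends to a homomorphism $H\to\underline{\Aut}(\mathrm{id}_\B)$. An action of the Picard stack $T\times BH$ as in \cite{FMN} provides this structure.

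We call $\X$ \emph{non-strict toric} (cf.\ \cite{GS1}) if $\B\cong[Z/D]$, where $Z$ is a toric variety and $D$ is a diagonalizable group acting through a surjection onto its torus $T_Z$. Then $\X$ itself is the quotient by $D$ of the toric variety $Z\times_\B\X$.

\begin{theorem}\label{thm:gerbe}
Let $\X$ be a normal stack with affine diagonal and dense stacky torus $T\times BH$. Then $\B$ is an $H$-gerbe over a stack $\A$ with a dense open point. The stack $\X$ is non-strict toric if and only if $\A$ satisfies $(2)$ and $(3)$ of Theorem \ref{thm:main} and $\Pic\B\to\Pic BH$ is surjective. If $\X$ is smooth, this holds if and only if its stabilizers are reductive.
\end{theorem}

\begin{proof}
Over a normal noetherian base, a homomorphism from $H$ to an affine group scheme of finite type has kernel of multiplicative type, and it is a closed immersion if that kernel is trivial \cite[IX, 6.8 and 2.5]{SGA3}. Our homomorphism is generically injective, so it embeds $H$ as a closed central subgroup of the inertia of $\B$. Let $\A$ be the rigidification of $\B$ along $H$ \cite[Theorem 5.1.5]{ACV}. It is normal. Its isomorphism spaces are locally quotients of affine schemes by free actions of $H$, so it has affine diagonal.

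Suppose $\B=[Z/D]$. Then $H=\ker(D\to T_Z)$, and the extension of its action is unique by separatedness. So $\A=[Z/T_Z]$ is toric, and every character of $H$ extends to $D$.

Conversely, suppose the conditions hold. By Theorem \ref{thm:main}, $\A=[Z/T_Z]$ for a toric variety $Z$. Choose $n$ line bundles on $\B$ whose weights generate the character group of $H$. They define a map $\B\to\A\times B\GG_m^n$. Locally on $\A$ it is a base change of $BH\to B\GG_m^n$, so it is smooth and affine with connected fibers. Let $D=T_Z\times\GG_m^n$, and pull the $D$-torsor $Z\to\A\times B\GG_m^n$ back to $\B$. We get a normal variety $Z'$ with $\B=[Z'/D]$. It has a dense $D$-orbit, so it is toric.

Finally, let $\X$ be smooth with reductive stabilizers. Then so are $\B$ and $\A$, and $\A$ is toric by Theorem \ref{thm:smooth}. Line bundles extend from open substacks of a smooth stack, so $\Pic\B\to\Pic BH$ is surjective. In the other direction, a non-strict toric stack has diagonalizable stabilizers.
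\end{proof}

\end{document}
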